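\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\renewcommand{\c}{\mathbf{c}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\Det}{Det}

\title{A short proof of the Khintchine type theorem for random attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

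\begin{abstract}
Baker and Troscheit proved an almost sure analogue of Khintchine's theorem for
stochastically self-similar and self-affine attractors. We derive their theorem, in full,
from one second moment estimate taken over all scales at once. The proof needs neither
large deviations nor separated sets, and it shows that their logarithmic moment condition
can be dropped.\\

\noindent\emph{Mathematics Subject Classification 2020}: 28A80, 11K60, 37C45.\\

\noindent\emph{Key words and phrases}: Random attractors, limsup sets, transversality,
second moment method.
\end{abstract}

\section{Introduction}

An iterated function system generates a countable set of points in its attractor, and one
can ask how well these points approximate the others. For attractors built from independent
random contractions, Baker and Troscheit \cite{BT} gave an answer modelled on Khintchine's
theorem: if entropy exceeds the rate of volume contraction, then almost surely a large
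family of limsup sets with divergent volume sums have positive Lebesgue measure.

The purpose of this note is to give a short proof of their result, which is Theorem
\ref{main} below. The general statement takes some preparation, so we begin with a special
case.

\begin{theorem}\label{baby}
Let $0<r^-<r^+<1$. Attach to the finite words $\a$ over $\{0,1\}$ independent random
variables $r_\a$, uniformly distributed on $[r^-,r^+]$, and suppose that
$\mathbb{E}(-\log r_\a)<\log 2$. Then almost surely
\[
\left\{x\in\R:\Big|x-\sum_{k=1}^n a_k\prod_{j=1}^{k-1}r_{a_1\ldots a_j}\Big|\le
\frac{1}{n2^n}\text{ for infinitely many words }a_1\ldots a_n\right\}
\]
has positive Lebesgue measure.
\end{theorem}

The idea of the proof is as follows. Around the points of each of the first $N$ levels we
place balls of total volume $1/N$. After discarding words with atypically small
determinants, the function counting these balls has squared $L^2$ norm of bounded
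expectation. By Fatou's lemma its norm is almost surely bounded along a subsequence.
Only now do we look at the approximating function, and we shrink any ball that is too large
for it. Shrinking cannot increase the $L^2$ norm, and the divergence hypothesis ensures
that a fixed proportion of the volume survives. The Cauchy--Schwarz inequality finishes
the proof.

\section{Background}

\subsection{Diophantine approximation and iterated function systems}

Khintchine \cite{Khi} showed that, under a monotonicity hypothesis on $\Psi$, the set of
real $x$ with $|x-p/q|\le\Psi(q)$ for infinitely many $(p,q)$ is null or of full measure
according as $\sum q\Psi(q)$ converges or diverges. For overlapping iterated function
systems, Persson and Reeve \cite{PR} studied the large intersection properties of analogous
sets, and Baker \cite{Bak} proved positive and full measure statements for typical members
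of parameterised families. The random setting was taken up in \cite{BT}, and shrinking
targets and recurrence were later treated by Baker and Koivusalo \cite{BK}.

The papers \cite{Bak,BT,BK} use the following divergence hypothesis. Write
$\overline d(D)=\limsup_{N\to\infty}\#(D\cap[1,N])/N$ for the upper density of
$D\subseteq\N$. A function $g:\N\to[0,\infty)$ belongs to the class $G$ if there is
$\eps\in(0,1)$ such that
\[
\sum_{n\in D}g(n)=\infty\quad\text{whenever}\quad\overline d(D)>1-\eps .
\]

\subsection{Earlier methods}

The only previous proof of Theorem \ref{main} that we know is the original one. It first
controls determinants using Cram\'er's theorem. It then uses transversality to count close
pairs within a single level, in the manner of \cite{Bak,BS,PS}, and deduces that there are
large separated subsets on a set of levels of upper density close to one. The interaction
between different levels is handled by a positive measure criterion from \cite{Bak}, and
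the radii are adjusted by a lemma of Beresnevich and Velani.

From that proof we keep the transversality estimate. Lemma \ref{trans} is a version of
\cite[Lemma 4.3]{BT}, and we reprove it by the same conditioning argument. Several other
devices below are standard. Sorting pairs by their common prefix and applying Fatou's lemma
to an averaged $L^2$ bound is the method of Peres and Solomyak \cite{PS}, and energy bounds
of a similar kind are applied to limsup sets in \cite{PR}. Restricting to sequences on which
ergodic averages are uniformly controlled is familiar from \cite{JPS,PSS}. Our use of the
Cauchy--Schwarz inequality goes back to Chung and Erd\H{o}s \cite{CE}; see also \cite{BV}.
What shortens the proof is applying transversality to pairs from \emph{different} levels
(Proposition \ref{second}) and comparing every $g\in G$ with one fixed sequence of weights
(Lemma \ref{classG}).\\

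\noindent\textbf{Notation.} Balls are closed, and $\L$ is Lebesgue measure on $\R^d$,
scaled so that $\L(B(x,r))=r^d$. The relation $f\ll g$ means $f\le Cg$ for a constant $C$,
and $f\asymp g$ means $f\ll g\ll f$. The set of non-empty finite words over a finite
alphabet $\A$ is $\A^*$. For a word or sequence $\a$, its prefix of length $k\ge0$ is
$\a|_k$, and its longest common prefix with $\a'$ is $\a\wedge\a'$. A word $\a$ has length
$|\a|$, and the cylinder $[\a]\subseteq\A^\N$ consists of the sequences that begin with it.
The cylinder of the empty word is $\A^\N$.

\section{The random model and statement of results}

All definitions in this section are those of \cite{BT}. Let $M_d$ be the set of invertible
real $d\times d$ matrices of operator norm less than $1$, and let $S_d\subseteq M_d$ consist
of the scalar multiples of orthogonal matrices. A \emph{random iterated function system}
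(RIFS) assigns to each $i\in\A$ a set $\Omega_i\subseteq M_d$ with
$\sup_{A\in\Omega_i}\|A\|<1$, a Borel probability measure $\eta_i$ on $\Omega_i$, and a
vector $t_i\in\R^d$. We require that
\[
\tau:=\min_{i\ne j}|t_i-t_j|>0 .
\]
A realisation is a family of matrices $\omega=(A_{\omega,\a})_{\a\in\A^*}$ drawn from the
product space
\[
(\Omega,\eta):=\prod_{\a\in\A^*}(\Omega_{a_{|\a|}},\eta_{a_{|\a|}}).
\]
So the matrices are independent, and the law of each is determined by the last letter of
its index. Put $\wA_{\omega,\a}:=A_{\omega,\a|_1}A_{\omega,\a|_2}\cdots A_{\omega,\a}$, which
is the identity for the empty word. Composing the maps
$x\mapsto A_{\omega,\c|_k}x+t_{c_k}$ along $\c\in\A^\N$ gives the projection
\begin{equation}\label{proj}
\Pi_\omega(\c):=\sum_{k=0}^\infty\wA_{\omega,\c|_k}\,t_{c_{k+1}} .
\end{equation}
The random attractor is $\Pi_\omega(\A^\N)$. It lies in the bounded set
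$X:=\bigcup_{\omega\in\Omega}\Pi_\omega(\A^\N)$. For $\b\in\A^\N$ and
$\Psi:\A^*\to[0,\infty)$, the limsup set of interest is
\[
W_\omega(\b,\Psi):=\{x\in\R^d:|x-\Pi_\omega(\a\b)|\le\Psi(\a)
\text{ for infinitely many }\a\in\A^*\}.
\]

\subsection{The auxiliary sets}

Let $\m$ be a shift invariant ergodic probability measure on $\A^\N$, with entropy $h(\m)$.
It is \emph{slowly decaying} if
\[
c_\m:=\operatorname*{ess\,inf}_{\c}\ \inf_{k\ge1}\frac{\m([\c|_{k+1}])}{\m([\c|_k])}>0 ,
\]
the essential infimum being taken with respect to $\m$. In that case the $n$th \emph{level}
is
\[
L_{\m,n}:=\{\a\in\A^*:\m([\a])\le c_\m^n<\m([\a|_{|\a|-1}])\},
\]
and for $g:\N\to[0,\infty)$ we put
\[
U_\omega(\b,\m,g):=\bigcap_{q\ge1}\ \bigcup_{n\ge q}\ \bigcup_{\a\in L_{\m,n}}
B\big(\Pi_\omega(\a\b),(\m([\a])g(n))^{1/d}\big).
\]
A function $\Psi$ is \emph{equivalent to} $(\m,g)$ if
$\Psi(\a)\asymp(\m([\a])g(n))^{1/d}$ uniformly over $n\in\N$ and $\a\in L_{\m,n}$.

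\subsection{Statement of results}

\begin{definition}
A RIFS is \emph{non-singular} if there is $C>0$ such that
\begin{equation}\label{nonsing}
\eta_i\{A:Ax\in B(y,r)\}\le Cr^d
\end{equation}
for all $i\in\A$, $x\in X$, $y\in\R^d$ and $r>0$. It is \emph{distantly non-singular} if
this is required only when $|y|>\tau/8$.
\end{definition}

We assume throughout that the numbers
$\lambda'(\eta_i):=-\int\log|\Det A|\,d\eta_i(A)$ are finite. They are positive, and hence
so is the Lyapunov exponent
\[
\lambda(\eta,\m):=\sum_{i\in\A}\m([i])\lambda'(\eta_i).
\]

\begin{theorem}\label{main}
Consider a RIFS for which one of the following holds.
\begin{itemize}
\item[A.] It is distantly non-singular and $\Omega_i\subseteq S_d$ for every $i\in\A$.
\item[B.] It is non-singular.
\end{itemize}
Let $\m$ be a slowly decaying, shift invariant, ergodic probability measure with
$h(\m)>\lambda(\eta,\m)$, and let $\b\in\A^\N$. Then $\eta$-almost every $\omega$ has both
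of the following properties.
\begin{enumerate}
\item $\L(U_\omega(\b,\m,g))>0$ for every $g\in G$.
\item $\L(W_\omega(\b,\Psi))>0$ for every $\Psi$ that is equivalent to $(\m,g)$ for some
$g\in G$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3.4]{BT}, where it is assumed in addition that
$\int|\Det A|^s\,d\eta_i(A)<\infty$ for all $s$ near $0$.

Section \ref{technical} contains three lemmas, from which we prove Theorem \ref{main} in
Section \ref{proof}. Theorem \ref{baby} is deduced in Section \ref{example}, and Section
\ref{discussion} records a by-product of the argument.

\section{Technical results}\label{technical}

Fix a RIFS, $\m$ and $\b$ as in Theorem \ref{main}, and fix $\theta$ with
\[
e^{\lambda(\eta,\m)-h(\m)}<\theta<1 .
\]
From now on, implied constants depend only on the RIFS, $\m$ and $\theta$.

We need two classical facts, due to Birkhoff and to Shannon, McMillan and Breiman
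respectively. For $\m$-almost every $\c\in\A^\N$ and every $i\in\A$, as $k\to\infty$,
\begin{equation}\label{ergodic}
\frac{\#\{j\le k:c_j=i\}}{k}\to\m([i])\qquad\text{and}\qquad
\frac{\log\m([\c|_k])}{k}\to-h(\m).
\end{equation}

Let $L_n:=\{\a\in L_{\m,n}:\m([\a])>0\}$. By definition, the words of $L_n$ have disjoint
cylinders. Since $h(\m)>0$, we have $\m([\c|_k])\to0$ almost everywhere. Hence $c_\m<1$, and
almost every sequence has a prefix in $L_n$. Also, deleting the last letter of a word of
positive measure increases its measure by a bounded factor. This is slow decay if the word
has at least two letters, and there are only finitely many other words. Thus
\begin{equation}\label{levels}
\sum_{\a\in L_n}\m([\a])=1,\qquad\text{and}\qquad\m([\a])\asymp c_\m^n
\quad\text{for }\a\in L_n .
\end{equation}

\subsection{Good words}

Given $K\in\N$ and $\omega\in\Omega$, call a word $\a$ \emph{$K$-good} if
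\begin{equation}\label{good}
\m([\a|_k])\le K\theta^k\,|\Det\wA_{\omega,\a|_k}|\qquad\text{for }0\le k\le|\a| .
\end{equation}
Let $L_n^K(\omega)$ be the set of $K$-good words in $L_n$.

\begin{lemma}\label{mass}
For $\eta$-almost every $\omega$ there is $K\in\N$ such that
$\sum_{\a\in L_n^K(\omega)}\m([\a])\ge1/2$ for all $n$.
\end{lemma}

\begin{proof}
Fix $\c$ satisfying \eqref{ergodic}. The matrices $A_{\omega,\c|_j}$ are independent, and
those with $c_j=i$ have law $\eta_i$. Applying the strong law of large numbers separately
for each letter that occurs infinitely often in $\c$, we get
\[
\frac1k\log|\Det\wA_{\omega,\c|_k}|=\frac1k\sum_{j=1}^k\log|\Det A_{\omega,\c|_j}|
\to-\lambda(\eta,\m)
\]
for almost every $\omega$. For these $\omega$, the choice of $\theta$ gives
\[
\sup_{k\ge0}\frac{\m([\c|_k])}{\theta^k|\Det\wA_{\omega,\c|_k}|}<\infty .
\]
By Fubini's theorem, for almost every $\omega$ this supremum is finite for $\m$-almost every
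$\c$. It is therefore at most some $K=K(\omega)$ on a set of $\c$ of measure at least $1/2$.
Almost every $\c$ in this set has a prefix in $L_n$, and that prefix is $K$-good.
\end{proof}

\subsection{A transversality estimate}

\begin{lemma}\label{trans}
For distinct $\c,\c'\in\A^\N$ and all $r,r'>0$,
\[
\int_\Omega|\Det\wA_{\omega,\c\wedge\c'}|\cdot
\L\big(B(\Pi_\omega(\c),r)\cap B(\Pi_\omega(\c'),r')\big)\,d\eta\ll(rr')^d .
\]
\end{lemma}

\begin{proof}
We may assume $r'\le r$. Let $\u=\c\wedge\c'$, and let $i\ne j$ be the letters following
$\u$ in $\c$ and $\c'$. Condition on all matrices other than $A_{\omega,\u i}$ and
$A_{\omega,\u j}$, and write $\Prob$ for the conditional probability. By \eqref{proj},
\[
\Pi_\omega(\c)-\Pi_\omega(\c')=\wA_{\omega,\u}Z,\qquad Z:=t_i-t_j+Y-Y',
\]
where $Y=A_{\omega,\u i}\,x$ and $Y'=A_{\omega,\u j}\,x'$. Here $x$ and $x'$ are projections
formed from the matrices indexed by proper extensions of $\u i$ and $\u j$, so they lie in
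$X$. The conditioning fixes $x$, $x'$ and $\wA_{\omega,\u}$, and leaves $Y$ and $Y'$
independent.

The intersection of the two balls has measure at most $(r')^d$. It is empty unless $Z$ lies
in the ellipsoid $E:=\wA_{\omega,\u}^{-1}B(0,2r)$, which has measure
$(2r)^d/|\Det\wA_{\omega,\u}|$. So it suffices to prove
\begin{equation}\label{smallball}
\Prob(Z\in E)\ll\L(E).
\end{equation}

\emph{Under assumption B.} Covering by balls and using \eqref{nonsing} shows that the law of
$Y$ is at most a constant multiple of $\L$. Conditioning on $Y'$ gives \eqref{smallball}.

\emph{Under assumption A.} Now $E$ is a ball $B(0,\rho)$, and \eqref{smallball} is trivial
unless $\rho<\tau/4$. In that case $Z\in E$ forces $|Y-Y'|>3\tau/4$, so that
$|Y|>3\tau/8$ or $|Y'|>3\tau/8$. Given $Y'$, the event $\{Z\in E,\ |Y|>3\tau/8\}$ confines
$Y$ to a fixed ball of radius $\rho$, and it is empty unless the centre of this ball has
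norm greater than $\tau/8$. Its probability is therefore at most $C\rho^d$. The same holds
with $Y$ and $Y'$ exchanged, so $\Prob(Z\in E)\le2C\rho^d$.
\end{proof}

\subsection{The class $G$}

\begin{lemma}\label{classG}
If $g\in G$, then
$\displaystyle\delta(g):=\liminf_{N\to\infty}\sum_{n=1}^N\min\{g(n),1/N\}>0$.
\end{lemma}

\begin{proof}
Otherwise there are $N_1<N_2<\cdots$ such that the sum is below $2^{-k}$ when $N=N_k$. With
$D_k:=\{n\le N_k:g(n)<1/N_k\}$, this says that
\[
\sum_{n\in D_k}g(n)+\Big(1-\frac{\#D_k}{N_k}\Big)<2^{-k}.
\]
So $D=\bigcup_kD_k$ has upper density $1$ and $\sum_{n\in D}g(n)\le1$, which contradicts
$g\in G$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $w:\N\to[0,\infty)$ be finitely supported, and write $\|w\|:=\sum_nw(n)$. For $K\in\N$
and $\omega\in\Omega$, define a function on $\R^d$ by
\[
S^K_{\omega,w}:=\sum_{n:\,w(n)>0}\ \sum_{\a\in L_n^K(\omega)}\chi_{B_{n,\a}},\qquad
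B_{n,\a}:=B\big(\Pi_\omega(\a\b),(\m([\a])w(n))^{1/d}\big),
\]
where $\chi$ denotes an indicator function. Note that $\L(B_{n,\a})=\m([\a])w(n)$, and that
$v\le w$ implies $S^K_{\omega,v}\le S^K_{\omega,w}$.

\begin{proposition}\label{second}
If $\|w\|=1$, then
$\displaystyle\int_\Omega\int_{\R^d}(S^K_{\omega,w})^2\,d\L\,d\eta\ll K$.
\end{proposition}

\begin{proof}
Below, $\ell$ and $n$ range over the support of $w$. Expand the square, and in each pair
keep the goodness requirement only for the second word. This bounds the integral by
\begin{equation}\label{expand}
2\sum_{\ell\le n}\ \sum_{\a\in L_\ell}\ \sum_{\a'\in L_n}
\int_{\{\omega:\ \a'\text{ is }K\text{-good}\}}\L(B_{\ell,\a}\cap B_{n,\a'})\,d\eta .
\end{equation}
Fix $\ell\le n$ and $\a\in L_\ell$. Put $\c:=\a\b$, and write $I(\a')$ for the integral in
\eqref{expand}. We sort the words $\a'\in L_n$ by the place where they branch off $\c$.

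At most one $\a'\in L_n$ is a prefix of $\c$. For this word, \eqref{levels} gives
\[
I(\a')\le\m([\a'])w(n)\ll c_\m^{n-\ell}\,\m([\a])w(n).
\]
Every other $\a'$ satisfies $\c\wedge(\a'\b)=\c|_k=\a'|_k$ for some $0\le k<|\a'|$. When
$\a'$ is $K$-good, \eqref{good} gives
$1\le K\theta^k|\Det\wA_{\omega,\c|_k}|/\m([\c|_k])$. So by Lemma \ref{trans},
\[
I(\a')\ll K\theta^k\,\frac{\m([\a'])}{\m([\c|_k])}\,\m([\a])w(\ell)w(n).
\]
For a given $k$ the cylinders $[\a']$ are disjoint subsets of $[\c|_k]$, so the fractions
add up to at most $1$. Summing the geometric series in $k$, we obtain
\[
\sum_{\a'\in L_n}I(\a')\ll\m([\a])\,w(n)\big(c_\m^{n-\ell}+Kw(\ell)\big).
\]
By \eqref{levels}, it follows that \eqref{expand} is at most a constant multiple of
\[
\sum_nw(n)\sum_{\ell\le n}\big(c_\m^{n-\ell}+Kw(\ell)\big)\le\frac1{1-c_\m}+K\ll K .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
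Let $w_N$ equal $1/N$ on $\{1,\ldots,N\}$ and $0$ elsewhere. By Proposition \ref{second} and
Fatou's lemma, almost every $\omega$ satisfies
\[
\liminf_{N\to\infty}\int(S^K_{\omega,w_N})^2\,d\L<\infty\qquad\text{for all }K\in\N .
\]
Fix such an $\omega$ for which the conclusion of Lemma \ref{mass} also holds, and take $K$
from that lemma. Then there is $M\in(0,\infty)$ such that
\begin{equation}\label{bounded}
\int(S^K_{\omega,w_N})^2\,d\L\le M\qquad\text{for infinitely many }N .
\end{equation}
None of these choices involves $g$ or $\Psi$.

\emph{Statement 1.} Let $g\in G$, so that $\delta:=\delta(g)>0$ by Lemma \ref{classG}. The
sets
\[
V_q:=\bigcup_{n\ge q}\ \bigcup_{\a\in L_n}
B\big(\Pi_\omega(\a\b),(\m([\a])\min\{g(n),1\})^{1/d}\big)
\]
are bounded and decrease to a subset of $U_\omega(\b,\m,g)$. It is therefore enough to bound
$\L(V_q)$ from below, uniformly in $q$. Given $q$, let
\[
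v(n):=\begin{cases}\min\{g(n),w_N(n)\}&\text{if }n\ge q,\\ 0&\text{if }n<q,\end{cases}
\]
where $N$ satisfies \eqref{bounded} and is so large that $\|v\|\ge\delta/2$. Such an $N$
exists because $\sum_{n<q}w_N(n)\to0$ as $N\to\infty$.

The function $S^K_{\omega,v}$ vanishes outside $V_q$ and is at most $S^K_{\omega,w_N}$. By
Lemma \ref{mass} its integral is at least $\|v\|/2\ge\delta/4$. The Cauchy--Schwarz
inequality now gives
\[
\frac{\delta^2}{16}\le\Big(\int S^K_{\omega,v}\,d\L\Big)^2
\le\L(V_q)\int(S^K_{\omega,w_N})^2\,d\L\le M\,\L(V_q).
\]
Hence $\L(U_\omega(\b,\m,g))\ge\delta^2/(16M)>0$.

\emph{Statement 2.} If $\Psi$ is equivalent to $(\m,g)$ with $g\in G$, then there is
$\kappa>0$ such that $\Psi(\a)\ge(\m([\a])\kappa g(n))^{1/d}$ for all $n$ and all
$\a\in L_{\m,n}$. A word of positive measure belongs to only finitely many levels, and a word
of measure zero contributes only a point. So $W_\omega(\b,\Psi)$ contains all but countably
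many points of $U_\omega(\b,\m,\kappa g)$. Since $\kappa g\in G$, Statement 1 applies.
\end{proof}

\section{An example}\label{example}

To deduce Theorem \ref{baby}, take $d=1$, $\A=\{0,1\}$, $t_i=i$ and $\b=000\ldots$, and let
$\eta_0=\eta_1$ be uniform on $[r^-,r^+]$. Let $\m$ be the uniform Bernoulli measure. Then
$L_{\m,n}=\A^n$ and $h(\m)=\log2>\lambda(\eta,\m)$.

For assumption A it suffices to check \eqref{nonsing} when $|y|>1/8$ and $r<1/16$. Then
$Ax\in B(y,r)$ forces $|x|>1/16$, so this event has probability at most $32r/(r^+-r^-)$.

Finally, $g(n)=1/n$ belongs to $G$. Indeed, if $\overline d(D)>1/2$, then for infinitely many
$N$ the set $D\cap(N/4,N]$ has at least $N/4$ elements. These contribute at least $1/4$ to
$\sum_{n\in D}1/n$, so the series diverges. Statement 1 of Theorem \ref{main} now gives
Theorem \ref{baby}.

\section{Final discussion}\label{discussion}

\begin{remark}
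If $g$ is chosen before $\omega$, then the condition $g\in G$ can be weakened to
$\sum_ng(n)=\infty$. The proof of Statement 1 used only that the $w_N$ are non-random and
finitely supported, that $\|w_N\|=1$, that $w_N(n)\to0$ for each $n$, and that
\[
\liminf_{N\to\infty}\sum_n\min\{g(n),w_N(n)\}>0 .
\]
If $\sum_ng(n)=\infty$, all of this holds for
$w_N=g\chi_{[1,N]}/\sum_{n\le N}g(n)$, which is defined and at most $g$ for large $N$. If
$\sum_ng(n)<\infty$, then $U_\omega(\b,\m,g)$ is null by the Borel--Cantelli lemma. So under
the hypotheses of Theorem \ref{main}, and for any fixed $g:\N\to[0,\infty)$, the set
$U_\omega(\b,\m,g)$ almost surely has positive measure if and only if $\sum_ng(n)=\infty$.
Here the exceptional set of $\omega$ may depend on $g$.
\end{remark}

\end{document}
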